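\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\textup{pro-}}
\newcommand{\ind}{\textup{ind-}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nm}{\mathcal{N}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}
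\DeclareMathOperator{\Rlim}{Rlim}
\newcommand{\dfn}{\textbf}

\title{Model structures for homology isomorphisms of pro-objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a proper simplicial model structure on pro-spectra whose
weak equivalences are exactly the maps that induce isomorphisms on all
pro-homotopy groups. Fausk and Isaksen suspected that there is none.

We then consider the same problem over an arbitrary t-model category.
We give necessary and sufficient conditions for a solution that has the
cofibrations of the Fausk--Isaksen structure, and for one that has its
fibrations. The second condition holds whenever the model category is
combinatorial and the t-structure is generated by a set. Finally, we
construct a t-model category for which there is no solution at all.
\end{abstract}

\maketitle

\section{Introduction}

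Pro-homotopy groups are the basic invariants of a pro-spectrum, but they
do not by themselves detect the usual weak equivalences. In Isaksen's
$\pi_*$-model structure \cite{Is}, a map is a weak equivalence if and
only if it induces isomorphisms on pro-homotopy groups \emph{and} is an
essentially levelwise $m$-equivalence for some $m$. The same kind of
extra condition appears in the $\infty$-categorical treatment of Kerz,
Saito, and Tamme \cite[Lem.~2.8]{KST}.

Fausk and Isaksen \cite{FI} extended this theory to any \emph{t-model
category} $\mm$. Their main theorem puts the \emph{$\hh_*$-model
structure} on $\p\mm$. Its weak equivalences are the maps that induce
pro-isomorphisms on the homology objects $\hh_n$ of the t-structure and
that satisfy the extra condition. They write in \cite[Sec.~1.1]{FI} that
they suspect this condition to be indispensable for the existence of a
model structure on pro-spectra.

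In this paper we show that the condition can be dropped for pro-spectra
and for a large class of t-model categories, though not for all of them.

\begin{defn}
A map $f$ in $\p\mm$ is a \dfn{homology isomorphism} if $\hh_n f$ is an
isomorphism of pro-objects in the heart for every integer $n$.
\end{defn}

\subsection{The case of pro-spectra}

For spectra with the Postnikov t-structure, $\hh_n$ is $\pi_n$. If $J$
is a divisible abelian group, let $I_J$ be the Brown--Comenetz spectrum
representing $\Hom(\pi_0(-),J)$.

\begin{thm}[Corollary \ref{cor:spectra}]
There is a proper simplicial stable model structure on pro-spectra whose
cofibrations are the essentially levelwise cofibrations and whose weak
equivalences are the maps $f$ such that $\pi_n f$ is a pro-isomorphism
for all $n$. Its underlying $\infty$-category is that of pro-objects in
the thick subcategory generated by the spectra $I_J$.
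\end{thm}

Christensen and Isaksen localized pro-categories at any \emph{set} of
test objects \cite[Thm.~4.4]{CI}. The spectra $I_J$ form a proper class,
so a different argument is needed here.

\subsection{General t-model categories}

Let $\dd$ be the homotopy category of a t-model category $\mm$. When
adding weak equivalences to the $\hh_*$-model structure, one may try to
keep either the cofibrations or the fibrations. In both cases we
determine exactly when this can be done.

\begin{thm}[Theorem \ref{thm:left}]
The essentially levelwise cofibrations and the homology isomorphisms are
the cofibrations and weak equivalences of a model structure on $\p\mm$
if and only if there is an integer $d\geq 1$ with the following property.
Every $Y$ in $\dd_{\leq 0}$ receives a map $Z\to Y$, with $Z$ in
$\dd_{\leq -1}$, through which all maps from objects of $\dd_{\leq -d}$
to $Y$ factor.
\end{thm}

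The criterion for keeping the fibrations (Theorem \ref{thm:right}) is a
solution set condition. It is strictly weaker, and it has the following
consequence.

\begin{thm}[Corollary \ref{cor:right}]
The $\hh_*$-fibrations and the homology isomorphisms are the fibrations
and weak equivalences of a proper simplicial stable model structure on
$\p\mm$ if:
\begin{enumerate}
\item for some $d$, countable coproducts of objects of $\dd_{\leq 0}$
have no homology above degree $d$, or
\item $\mm$ is combinatorial and its t-structure is generated by a set.
\end{enumerate}
\end{thm}

One would like a theorem with no hypothesis, like the one in \cite{FI}.
That statement is false, whatever cofibrations and fibrations are used.

\begin{thm}[Theorem \ref{thm:counter}]
There is a t-model category $\mm$ such that the homology isomorphisms
are not the weak equivalences of any model structure on $\p\mm$.
\end{thm}

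\subsection{Summary}

Section \ref{sec:review} lists the results that we take from \cite{FI}.
In Section \ref{sec:acyclic} we study pro-objects with vanishing
homology and relate them to a simple class of towers. Section
\ref{sec:local} reduces the construction of model structures to a
question about triangulated categories. We prove the two criteria in
Sections \ref{sec:left} and \ref{sec:right}. The latter section also
computes maps in the new homotopy category. Section \ref{sec:counter}
contains the counterexample.

\subsection{Conventions}

Model categories are locally small, complete, and cocomplete. A t-model
category is a proper simplicial stable model category with functorial
factorizations, together with a t-structure on its homotopy category and
functorial factorizations into $n$-equivalences followed by
co-$n$-equivalences. These are the maps with homotopy fiber in
$\dd_{\geq n}$ and in $\dd_{\leq n-1}$, respectively. Grading is
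homological. As in \cite{FI}, factorizations in $\p\mm$ are not required
to be functorial.

We write $\cc$ for the underlying $\infty$-category of $\mm$, and
$\cc^-$ for the full subcategory of bounded above objects, i.e., those
lying in some $\dd_{\leq n}$. The letter $\pp$ stands both for the
underlying $\infty$-category of the $\hh_*$-model structure and for its
homotopy category. Limits and colimits in $\cc$ and $\pp$ are homotopy
limits and colimits, and $\pp(X,Y)$ is the group of homotopy classes.
The word ``set'' means small set.

\section{Review of the $\hh_*$-model structure}
\label{sec:review}

The $\hh_*$-model structure is proper, simplicial, and stable, and its
cofibrations are the essentially levelwise cofibrations
\cite[Thms.~6.3, 6.13]{FI}. It is a left Bousfield localization of the
strict model structure. Its fibrant objects are the strict fibrant
objects that are essentially levelwise bounded above, and fibrant
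replacements are given by Postnikov towers
\cite[Props.~6.9, 7.3]{FI}. The strict model structure has underlying
$\infty$-category $\Pro(\cc)$ by \cite[Thm.~5.2.1]{BHH}. Therefore
$\pp$ is $\Pro(\cc^-)$, and we regard $\cc^-$ as a full subcategory of
$\pp$. We use the following facts.

\begin{enumerate}
\item[(P1)] Every object of $\pp$ is the limit in $\pp$ of an inverse
system $\{X_s\}_{s\in S}$ in $\cc^-$, with $S$ a directed set. For $T$
in $\cc^-$ and any cofiltered diagram $\{X^i\}$ in $\pp$, we have
$\Map(\lim_i X^i,T)\simeq\colim_i\Map(X^i,T)$.
\item[(P2)] There is a t-structure on $\pp$ with levelwise truncations.
The objects of $\pp_{\leq n}$ are those equivalent to a pro-object with
all levels in $\dd_{\leq n}$, and similarly for $\pp_{\geq n}$
\cite[Lem.~9.2, Prop.~9.4]{FI}.
\item[(P3)] A map is an $\hh_*$-weak equivalence if and only if it is
both a homology isomorphism and an essentially levelwise $m$-equivalence
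for some $m$ \cite[Thm.~9.13]{FI}.
\item[(P4)] The constant functor $c\colon\dd\to\pp$ has a right adjoint
$\Rlim$. The unit $Y\to\Rlim cY$ is an isomorphism if $Y$ is bounded
above \cite[Lem.~8.1, Cor.~8.3]{FI}.
\end{enumerate}

\section{Acyclic pro-objects}
\label{sec:acyclic}

\begin{defn}
An object $X$ of $\pp$ is \dfn{acyclic} if the pro-object $\hh_nX$ is
zero for all $n$. Let $\kk$ be the full subcategory of acyclic objects.
\end{defn}

Every pro-map is isomorphic to a level map, and homotopy cofibers of
level maps are computed levelwise. Thus distinguished triangles in $\pp$
give long exact sequences of pro-objects in the heart. It follows that
$\kk$ is thick and that a map is a homology isomorphism if and only if
its homotopy cofiber is acyclic.

\begin{lem}\label{lem:acyclic}
For $X$ in $\pp$, the following are equivalent:
\begin{enumerate}
\item $X$ is acyclic.
\item $X$ belongs to $\pp_{\leq n}$ for every $n$.
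\item For every $n$, each map from $X$ to an object of $\cc^-$ factors
through an object of $\dd_{\leq n}$.
\end{enumerate}
In particular, $\kk$ is closed under limits.
\end{lem}

\begin{proof}
If $X$ is acyclic, then $\tau_{\geq n+1}X\to *$ is a homology
isomorphism and a levelwise $(n+1)$-equivalence. Hence
$\tau_{\geq n+1}X$ is zero by (P3), which gives (2). Facts (P1) and (P2)
show that (2) implies (3). If (3) holds, then each projection
$\hh_jX\to\hh_jX_s$ is zero, so $\hh_jX$ is zero. The last claim holds
because each $\pp_{\leq n}$ is closed under limits.
\end{proof}

A tower $\cdots\to T_1\to T_0$ in $\cc^-$ defines an object of $\pp$,
which we also call $T$. By a \dfn{map of towers} we mean a map in
$\Fun(\nn^\op,\cc)$, rather than a map in $\pp$. Given
$X=\{X_s\}_{s\in S}$ as in (P1) and an order-preserving function
$\sigma\colon\nn\to S$, write $X_\sigma$ for the tower
$\{X_{\sigma(n)}\}$.

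\begin{defn}
A tower $Z$ is \dfn{descending} if $Z_n$ belongs to $\dd_{\leq -n}$ for
all $n\geq 0$.
\end{defn}

Descending towers are acyclic. Any shift of a descending tower becomes
descending after finitely many terms are discarded, so it is isomorphic
in $\pp$ to a descending tower.

\begin{lem}\label{lem:towers}
Let $f\colon X\to T$ be a map in $\pp$, where $T$ is a tower in $\cc^-$.
\begin{enumerate}
\item For some $\sigma$, the map $f$ is the projection $X\to X_\sigma$
followed by a map of towers $X_\sigma\to T$.
\item If $X$ is acyclic, then $f$ factors through a descending tower.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f$ consists of maps $f_n\colon X\to T_n$ and homotopies between
$f_n$ and the composites $X\to T_{n+1}\to T_n$. By (P1), each of these
maps and homotopies is defined on some $X_s$. We can therefore choose
inductively the indices $\sigma(n)$, maps $X_{\sigma(n)}\to T_n$, and
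homotopies filling the resulting squares. This proves (1).

For (2), use Lemma \ref{lem:acyclic} to factor $f_0$ through an object
$Z_0$ of $\dd_{\leq 0}$. A factorization of $f_{n-1}$ through $Z_{n-1}$
gives a map $X\to Z_{n-1}\times_{T_{n-1}}T_n$. Its target is bounded
above, so it factors through an object $Z_n$ of $\dd_{\leq -n}$. Then
$Z$ is a descending tower through which $f$ factors.
\end{proof}

\section{Localizations of stable model structures}
\label{sec:local}

In this section $\nm$ is any proper simplicial stable model category,
and $\kk$ is any thick subcategory of $\Ho(\nm)$. We prove a stable form
of the localization theorem of Bousfield and Friedlander
\cite[App.~A]{BF} that needs no functorial factorizations. The arguments
are standard.

A \dfn{$\kk$-equivalence} is a map with homotopy cofiber in $\kk$. Let
$\kk^\perp$ consist of the objects that receive only zero maps from
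$\kk$, and define ${}^\perp\kk$ dually. We call $\kk$ \dfn{coreflective}
if every $X$ lies in a distinguished triangle $Z\to X\to L\to\Sigma Z$
with $Z$ in $\kk$ and $L$ in $\kk^\perp$. We call it \dfn{reflective} if
every $X$ lies in a distinguished triangle $R\to X\to Z\to\Sigma R$ with
$R$ in ${}^\perp\kk$ and $Z$ in $\kk$.

\begin{lem}\label{lem:cone}
Let $p\colon X\to Y$ be a fibration with fiber $U$, let $u\colon Z\to U$
be a map, and let $Z\to\Gamma$ be a cofibration with $\Gamma$
contractible. Set $X'=X\amalg_Z\Gamma$, and define $p'\colon X'\to Y$ to
be $p$ on $X$ and zero on $\Gamma$. Then $X\to X'$ is a cofibration with
homotopy fiber $Z$, and the homotopy fiber of $p'$ is the homotopy
cofiber of $u$.
\end{lem}

\begin{proof}
By left properness, $X'$ is the homotopy cofiber of $Z\to X$. By right
properness and stability, $Y$ is the homotopy cofiber of $U\to X$. The
map $p'$ between these homotopy cofibers is induced by $u$, so its
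homotopy cofiber is the suspension of the homotopy cofiber of $u$.
\end{proof}

\begin{pro}\label{pro:local}
The cofibrations of $\nm$ and the $\kk$-equivalences are the
cofibrations and weak equivalences of a model structure if and only if
$\kk$ is coreflective. The fibrations of $\nm$ and the
$\kk$-equivalences are the fibrations and weak equivalences of a model
structure if and only if $\kk$ is reflective. When they exist, these
structures are proper, simplicial, and stable. Their underlying
$\infty$-categories are $\kk^\perp$ and ${}^\perp\kk$, respectively.
\end{pro}

\begin{proof}
The two cases are dual, so we treat the first. Suppose that the model
structure exists, and call it $\nm'$. Let $X\to L$ be a fibrant
replacement in $\nm'$. Its homotopy fiber in $\nm$ lies in $\kk$. The
identity $\nm\to\nm'$ is a left Quillen functor, so
$\Ho(\nm)(W,L)=\Ho(\nm')(W,L)=0$ for $W$ in $\kk$. Thus $\kk$ is
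coreflective.

Conversely, let $\kk$ be coreflective. Call a fibration \emph{local} if
its fiber lies in $\kk^\perp$. These will be the new fibrations. The
retract and two-out-of-three axioms hold because $\kk$ and $\kk^\perp$
are thick. Since $\kk\cap\kk^\perp=0$, the local fibrations that are
$\kk$-equivalences are the acyclic fibrations of $\nm$. This gives one
lifting axiom and one factorization axiom.

Let $i\colon A\to B$ be a cofibration with cofiber in $\kk$, and let
$p\colon X\to Y$ be a local fibration. To show that $i$ lifts against
$p$, properness allows us to assume that $A$ and $B$ are cofibrant and
that $X$ and $Y$ are fibrant \cite[Prop.~13.2.1]{Hi}. Then
\[
\Map(B,X)\to\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y)
\]
is a fibration. It underlies a map of spectra whose fiber is the mapping
spectrum from the cofiber of $i$ to the fiber of $p$. That spectrum is
zero, so the displayed map is an acyclic fibration and is surjective on
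vertices.

To factor a map $X\to Y$, first factor it in $\nm$ as an acyclic
cofibration followed by a fibration with fiber $U$. Choose
$u\colon Z\to U$ with $Z$ in $\kk$ and with homotopy cofiber in
$\kk^\perp$. Apply Lemma \ref{lem:cone}, and factor the resulting map
$p'$ as an acyclic cofibration followed by a fibration. The last map is
a local fibration, and the composite of the preceding maps is a
cofibration and a $\kk$-equivalence. This completes the axioms.

In $\nm$, base changes along fibrations preserve homotopy fibers, and
cobase changes along cofibrations preserve homotopy cofibers. So the new
structure is proper. If $i$ is a cofibration with cofiber $W$ in $\kk$,
then its pushout product with $\partial\Delta[n]\to\Delta[n]$ has
cofiber $W\wedge S^n$ in $\kk$. So the new structure is simplicial. Its
fibrant objects are the fibrant objects of $\nm$ that lie in
$\kk^\perp$. This identifies the underlying $\infty$-category, which is
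stable.
\end{proof}

A \dfn{$\kk$-precover} of $X$ is a map $Z\to X$ in $\Ho(\nm)$, with $Z$
in $\kk$, through which every map from an object of $\kk$ to $X$
factors. The next lemma is due to Neeman \cite[Prop.~1.4]{Ne}. It holds
in any triangulated category in which idempotents split, and they split
in $\Ho(\nm)$ because it has countable coproducts.

\begin{lem}\label{lem:neeman}
If every object has a $\kk$-precover, then $\kk$ is coreflective.
\end{lem}

\section{Model structures with levelwise cofibrations}
\label{sec:left}

We return to a t-model category $\mm$ and the category $\kk$ of acyclic
pro-objects. The goal of this section is to decide when $\kk$ is
coreflective.

\begin{defn}\label{defn:approx}
The t-structure on $\dd$ \dfn{has approximations} if there is an integer
$d\geq 1$ such that every $Y$ in $\dd_{\leq 0}$ receives a map $Z\to Y$,
with $Z$ in $\dd_{\leq -1}$, through which every map from an object of
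$\dd_{\leq -d}$ to $Y$ factors.
\end{defn}

\begin{lem}\label{lem:approx}
Suppose that the t-structure has approximations. For every $Y$ in
$\cc^-$ and every $m$, there is a map $Z\to Y$, with $Z$ in
$\dd_{\leq m}$, through which every map from an acyclic pro-object to
$Y$ factors.
\end{lem}

\begin{proof}
Let $Y$ belong to $\dd_{\leq j}$. Shifting Definition \ref{defn:approx}
gives $Z\to Y$, with $Z$ in $\dd_{\leq j-1}$, through which all maps
from $\dd_{\leq j-d}$ factor. By Lemma \ref{lem:acyclic}, so do all maps
from acyclic objects. Repeat this finitely many times.
\end{proof}

\begin{thm}\label{thm:left}
The essentially levelwise cofibrations and the homology isomorphisms are
the cofibrations and weak equivalences of a model structure on $\p\mm$
if and only if the t-structure has approximations. This model structure
is then proper, simplicial, and stable.
\end{thm}

\begin{proof}
By Proposition \ref{pro:local}, we must show that $\kk$ is coreflective
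in $\pp$ if and only if there are approximations.

Suppose that there are approximations. By Lemma \ref{lem:neeman}, it
suffices to construct a $\kk$-precover of each $X$ in $\pp$. Set
$X^0=X$. Given $X^k=\{X^k_s\}$ as in (P1), choose maps
$Z^k_s\to X^k_s$ as in Lemma \ref{lem:approx} with $Z^k_s$ in
$\dd_{\leq -k}$. Define
\[
X^{k+1}=X^k\times_{\prod_s X^k_s}\prod_s Z^k_s,
\qquad X^\infty=\lim_k X^k,
\]
with all products and limits formed in $\pp$. If $W$ is acyclic, then
every map $W\to X^k$ lifts to $X^{k+1}$. Hence every map $W\to X$ lifts
to $X^\infty$. Now consider a map from $X^\infty$ to an object of
$\cc^-$. By (P1), for each large $k$ it factors through the projection
$X^\infty\to X^k_s$ for some $s$. That projection factors through
$Z^k_s$. So $X^\infty$ is acyclic by Lemma \ref{lem:acyclic}, and
$X^\infty\to X$ is a precover.

Next suppose that $\kk$ is coreflective but that there are no
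approximations. For each $k\geq 1$, choose $Y_k$ in $\dd_{\leq 0}$ for
which the condition of Definition \ref{defn:approx} fails with $d=k$.
Let $Y$ be the product of the $Y_k$ in $\dd$. It lies in $\dd_{\leq 0}$.
By Lemma \ref{lem:acyclic}, a $\kk$-precover of $Y$ factors through some
$g\colon Z\to Y$ with $Z$ in $\dd_{\leq -1}$. Thus every map from an
acyclic object to $Y$ factors through $g$.

Let $g_k\colon Z\to Y_k$ be the components of $g$. By the choice of
$Y_k$, there is a map $w_k\colon W_k\to Y_k$, with $W_k$ in
$\dd_{\leq -k}$, that does not factor through $g_k$. The products
$V_n=\prod_{k>n}W_k$ in $\dd$ form a descending tower under the evident
inclusions, and the maps $w_k$ define a map $V\to Y$. This map factors
through $g$. By (P1), some $V_n\to Y$ factors through $g$ in $\dd$.
Restricting to $W_{n+1}$ and projecting to $Y_{n+1}$, we find that
$w_{n+1}$ factors through $g_{n+1}$. This is a contradiction.
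\end{proof}

The most convenient source of approximations is a supply of injective
objects. The construction below is familiar from the theory of weight
structures adjacent to a t-structure; see \cite[Sec.~5]{Bo}.

\begin{pro}\label{pro:inj}
Suppose that each object of the heart embeds in an object $J$ of the
heart such that $\Hom(\hh_0(-),J)$ is represented by an object $I_J$ of
$\dd$. Then the t-structure has approximations. Moreover,
$\kk^\perp=\Pro(\ii)$, where $\ii$ is the thick subcategory of $\cc$
generated by the objects $I_J$.
\end{pro}

\begin{proof}
There are no nonzero maps to $I_J$ from $\dd_{\geq 1}$ or from
$\dd_{\leq -1}$. In particular, $I_J$ lies in $\dd_{\leq 0}$. Given $Y$
in $\dd_{\leq 0}$, choose an embedding $\hh_0Y\to J$, and let $Z$ be the
fiber of the corresponding map $Y\to I_J$. That map is a monomorphism on
$\hh_0$, so $Z$ lies in $\dd_{\leq -1}$. Every map from $\dd_{\leq -1}$
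to $Y$ lifts to $Z$. So there are approximations with $d=1$.

For acyclic $W$, we have
$\pp(W,\Sigma^nI_J)=\colim_s\Hom(\hh_nW_s,J)=0$. Hence $\Pro(\ii)$ is
contained in $\kk^\perp$. Let $L\colon\pp\to\kk^\perp$ be the
localization functor. For $Y$ in $\cc^-$, iterating shifts of the
construction above gives an acyclic tower $\cdots\to Z_1\to Z_0=Y$ such
that the cofiber of each $Z_n\to Y$ lies in $\ii$. The tower of these
cofibers is $LY$, so $LY$ lies in $\Pro(\ii)$. Finally, $L$ preserves
limits because both $\kk$ and $\kk^\perp$ are closed under limits. So
any $X$ in $\kk^\perp$ is equivalent to the cofiltered limit
$\lim_sLX_s$, which lies in $\Pro(\ii)$.
\end{proof}

The proposition applies whenever $\dd$ satisfies Brown representability,
$\hh_0$ preserves coproducts, and the heart has enough injectives. In
particular, it applies to any of the usual proper simplicial models for
spectra, with the Postnikov t-model structure of \cite[Sec.~4]{FI}.

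\begin{cor}\label{cor:spectra}
The essentially levelwise cofibrations and the maps inducing
pro-isomorphisms on all homotopy groups are the cofibrations and weak
equivalences of a proper simplicial stable model structure on
pro-spectra. Its underlying $\infty$-category is $\Pro(\ii)$, where
$\ii$ is the thick subcategory generated by the spectra $I_J$ for
divisible groups $J$.
\end{cor}

This structure differs from the $\pi_*$-model structure. The tower
$\{\prod_{k>n}\Sigma^{-k}H\zz\}_n$ is acyclic, but it is nonzero in
$\pp$ because none of its structure maps is null; compare
\cite[Lem.~9.5]{FI}.

\section{Model structures with $\hh_*$-fibrations}
\label{sec:right}

We now decide when $\kk$ is reflective.

\begin{defn}
The t-model category $\mm$ satisfies the \dfn{solution set condition}
if, for every tower $Y$ in $\cc^-$, there is a set of maps in $\pp$ from
$Y$ to descending towers such that every map in $\pp$ from $Y$ to a
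descending tower factors through one of them.
\end{defn}

\begin{thm}\label{thm:right}
The $\hh_*$-fibrations and the homology isomorphisms are the fibrations
and weak equivalences of a model structure on $\p\mm$ if and only if
$\mm$ satisfies the solution set condition. This model structure is then
proper, simplicial, and stable.
\end{thm}

\begin{proof}
By Proposition \ref{pro:local}, we must show that the condition holds if
and only if $\kk$ is reflective.

Suppose that $\kk$ is reflective, and let $Y\to Z$ be the universal map
from a tower $Y$ to an acyclic object. By Lemma \ref{lem:towers}(2),
each projection $Z\to Z_\sigma$ factors through a descending tower
$E^\sigma$. By Lemma \ref{lem:towers}(1), the composites
$Y\to Z\to E^\sigma$ form a solution set.

For the converse we use a dual small object argument for a class of test
objects, in the manner of Chorny \cite{Ch}. Let $\kk'$ be the closure of
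the descending towers under limits in $\pp$. It is a stable subcategory
contained in $\kk$. Given $X$ in $\pp$, choose a solution set for each
tower $X_\sigma$, and let $X\to\Phi X$ be the resulting map to the
product of all their targets. Then $\Phi X$ lies in $\kk'$. By Lemma
\ref{lem:towers}(1), every map from $X$ to a descending tower factors
through $X\to\Phi X$.

Set $X^0=X$, let $X^{\alpha+1}$ be the fiber of
$X^\alpha\to\Phi X^\alpha$, and take limits at limit ordinals. Let
$R=X^{\omega_1}$. By transfinite induction, the cofiber of $R\to X$ lies
in $\kk'$. Countable limits of spaces commute with $\omega_1$-filtered
colimits, so for a descending tower $T$ we get from (P1) that
\[
\Map(R,T)\simeq\lim_n\colim_{\alpha<\omega_1}\Map(X^\alpha,T_n)
\simeq\colim_{\alpha<\omega_1}\Map(X^\alpha,T).
\]
Every map $X^\alpha\to T$ vanishes on $X^{\alpha+1}$, so $\pp(R,T)=0$.
The same holds for all shifts of $T$. Hence $R$ lies in ${}^\perp\kk'$.

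It remains to show that $\kk'=\kk$. If $X$ is acyclic, then so is $R$.
By Lemma \ref{lem:towers}(2), every map from $R$ to an object of $\cc^-$
factors through a descending tower and is therefore zero. Since $\cc^-$
is closed under shifts and generates $\pp$ under limits, $R$ is zero.
Thus $X$ lies in $\kk'$.
\end{proof}

\begin{pro}\label{pro:solution}
The solution set condition holds in each of the following cases:
\begin{enumerate}
\item There are an infinite regular cardinal $\kappa$ and an integer
$d\geq 0$ such that, for every diagram in $\cc_{\leq 0}$ indexed by the
ordered set $\kappa$, the colimit in $\cc$ has no homology above degree
$d$.
\item The $\infty$-categories $\cc^\op$ and $(\cc_{\leq 0})^\op$ are
presentable.
\end{enumerate}
\end{pro}

\begin{proof}
For each tower $Y$, we will find a map of towers $Y\to Z$, with $Z$ a
shift of a descending tower, through which every map of towers from $Y$
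to a descending tower factors. Applying this to all the towers
$Y_\sigma$ gives a solution set, by Lemma \ref{lem:towers}(1).

Assume (1). Evaluation of towers at $n$ has a left adjoint $L_n$. The
tower $L_nA$ has value $A$ in positions at most $n$ and is zero
elsewhere. Choose a function $\nu\colon\kappa\to\nn$ all of whose fibers
are cofinal. Define towers $Y^\alpha$ for $\alpha\leq\kappa$ as follows.
Set $Y^0=Y$, take colimits at limit ordinals, and let $Y^{\alpha+1}$ be
the cofiber of
\[
L_n(\tau_{\geq 1-n}Y^\alpha_n)\to Y^\alpha,\qquad n=\nu(\alpha).
\]
If $T$ is descending, then the space of maps of towers from
$L_n(\tau_{\geq 1-n}Y^\alpha_n)$ to $T$ is
$\Map(\tau_{\geq 1-n}Y^\alpha_n,T_n)$, which is contractible. Therefore
$Y\to Y^\kappa$ induces an equivalence on spaces of maps of towers into
$T$.

If $\nu(\alpha)=n$, then $Y^{\alpha+1}_n=\tau_{\leq -n}Y^\alpha_n$.
These indices $\alpha+1$ form a cofinal subset of $\kappa$ of order type
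$\kappa$. By assumption, $Y^\kappa_n$ has no homology above degree
$d-n$. Hence $Z_n=\tau_{\leq d}Y^\kappa_n$ lies in $\dd_{\leq d-n}$.
Every map of towers $Y^\kappa\to T$ factors through $Z$, because each
$T_n$ lies in $\dd_{\leq d}$. So $Y\to Z$ is the desired map.

Assume (2). The opposite of the $\infty$-category of descending towers
is the pullback of
\[
\Fun(\nn,\cc^\op)\to\prod_n\cc^\op\leftarrow\prod_n(\cc_{\leq -n})^\op.
\]
These $\infty$-categories are presentable and the functors preserve
colimits. So the pullback is presentable, and its inclusion in
$\Fun(\nn,\cc^\op)$ has a right adjoint
\cite[5.5.3.13, 5.5.2.9]{HTT}. This adjoint provides $Y\to Z$.
\end{proof}

The t-structure is \dfn{generated by a set} if there is a set of objects
$A_i$ such that $\dd_{\leq -1}$ consists of those $Y$ with
$\dd(\Sigma^jA_i,Y)=0$ for all $i$ and all $j\geq 0$.

\begin{cor}\label{cor:right}
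The model structure of Theorem \ref{thm:right} exists if:
\begin{enumerate}
\item for some $d\geq 0$, countable coproducts of objects of
$\dd_{\leq 0}$ have no homology above degree $d$, or
\item $\mm$ is combinatorial and its t-structure is generated by a set.
\end{enumerate}
Condition \textup{(1)} holds whenever the t-structure has
approximations. Under condition \textup{(2)}, the maps inducing
ind-isomorphisms on all $\hh_n$ are also the weak equivalences of a
proper simplicial stable model structure on $\ind\mm$.
\end{cor}

\begin{proof}
A sequential colimit is the cofiber of a self-map of a countable
coproduct. So (1) implies the first hypothesis of Proposition
\ref{pro:solution}, with $\kappa=\omega$ and bound $d+1$.

Under (2), $\cc$ is presentable, and the generators are $\kappa$-compact
for some regular $\kappa$. Then $\cc_{\leq 0}$ is closed under
$\kappa$-filtered colimits, and the same hypothesis holds. Moreover,
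$\cc_{\geq 0}$ is presentable \cite[1.4.4.11, 1.4.4.13]{HA}. The
definition of a t-model category is self-dual, and $\mm^\op$ satisfies
the second hypothesis of Proposition \ref{pro:solution}. This proves the
claim about $\ind\mm=(\p\mm^\op)^\op$.

Finally, suppose that there are approximations with constant $d$. Let
$Y$ be a coproduct of objects $Y_i$ of $\dd_{\leq -d}$, and let
$j\geq 0$. There is a single map $Z\to\tau_{\leq j}Y$, with $Z$ in
$\dd_{\leq j-1}$, through which all the maps $Y_i\to\tau_{\leq j}Y$
factor. Then $Y\to\tau_{\leq j}Y$ factors through $Z$, so $\hh_jY=0$.
Shifting by $d$ gives (1).
\end{proof}

\subsection{Homotopy classes of maps}

Let $\qq$ be the localization of $\p\mm$ at the homology isomorphisms.
It is the Verdier quotient $\pp/\kk$, formed in a larger universe if
necessary. It is the homotopy category of each of our model structures
when they exist.

\begin{pro}
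Assume condition \textup{(1)} of Corollary \ref{cor:right}. For all
pro-objects $X$ and $Y$, there is a natural exact sequence
\[
0\to{\lim_m}^1\,\pp(\Sigma\tau_{\geq -m}X,Y)\to\qq(X,Y)\to
\lim_m\pp(\tau_{\geq -m}X,Y)\to 0.
\]
\end{pro}

\begin{proof}
Let $R=\colim_m\tau_{\geq -m}X$ in $\pp$. It lies in ${}^\perp\kk$ by
Lemma \ref{lem:acyclic}. The cofiber of $R\to X$ is
$Z=\colim_m\tau_{\leq -m-1}X$. Discarding initial terms shows, for each
$m$, that $Z$ is the cofiber of a self-map of a countable coproduct of
objects of $\pp_{\leq -m}$. The levels of a coproduct of pro-objects are
coproducts of their levels \cite[Sec.~11]{FI}. Using levelwise cofibrant
representatives with levels in $\dd_{\leq -m}$, we see that $Z$ has no
homology above degree $d+1-m$. So $Z$ is acyclic, and
$\qq(X,Y)\cong\qq(R,Y)\cong\pp(R,Y)$. Now use the Milnor sequence for
$R$.
\end{proof}

Each $\tau_{\geq -m}X$ is uniformly bounded below. Thus the groups in
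the two inverse systems are abutments of the conditionally convergent
Atiyah--Hirzebruch spectral sequences of \cite[Thm.~10.3]{FI}.

\section{A counterexample}
\label{sec:counter}

In this section we construct a t-model category for which $\qq$ is not
locally small. Verdier quotients with this defect are known; see
\cite{CN}, which builds on an example of Freyd. Our task is to obtain
one from a t-structure. We arrange that the objects of
$\bigcap_n\dd_{\leq n}$ are algebras for a functor whose free algebra
construction \cite{Ad} does not terminate. The idea of placing such
algebras inside a comma category comes from Kelly \cite{Ke}.

\subsection{The t-model category}

We work over $\ff$. For a graded vector space or an unbounded chain
complex $V$, define
\[
(GV)_j=\prod_{m\geq 0}(V_{j-m})^{**}\Big/\bigoplus_{m\geq 0}(V_{j-m})^{**},
\]
where ${}^{**}$ is the double dual and differentials act componentwise.
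The functor $G$ is exact, commutes with homology, and vanishes on graded
vector spaces that are bounded below.

We need a simplicial model for chain complexes. Let $\nm$ be the
category of simplicial objects in chain complexes. Write $|A|$ for the
direct sum total complex of the normalization of $A$, and $H_*A$ for its
homology. We regard chain complexes as constant simplicial objects.

By \cite{Du} or \cite{RSS}, $\nm$ has a simplicial model structure with
functorial factorizations that is Quillen equivalent to chain complexes
via the constant functor. The weak equivalences are the
$H_*$-isomorphisms. The cofibrations are the Reedy cofibrations, which
here are the monomorphisms. Fibrations are Reedy fibrations and hence
epimorphisms, and the simplicial structure maps of a fibrant object are
quasi-isomorphisms. This structure is stable, and long exact homology
sequences show that it is proper.

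Define $F\colon\nm\to\nm$ by $(FA)_q=G|A^{\Delta[q]}|$, where
$A^{\Delta[q]}$ is the cotensor. Cotensors are used in a similar way in
\cite{RSS} to make functors simplicial.

\begin{lem}\label{lem:F}
The functor $F$ is simplicial and exact, and it agrees with $G$ on
constant objects. There is a natural isomorphism $H_*FA\cong GH_*A$.
\end{lem}

\begin{proof}
Given a map $A\to B^{\Delta[n]}$ and a simplex
$\theta\colon\Delta[q]\to\Delta[n]$, restriction along $(\theta,1)$
gives a map
$A^{\Delta[q]}\to B^{\Delta[n]\times\Delta[q]}\to B^{\Delta[q]}$.
Applying $G|-|$ for all $\theta$ gives a map $FA\otimes\Delta[n]\to FB$.
This respects composition and simplicial operators, so $F$ is simplicial.

In simplicial degree $p$, the functor $A\mapsto A^{\Delta[q]}$ is
$\Hom(\ff[\Delta[q]\times\Delta[p]],-)$. The normalization of
$\ff[\Delta[q]\times\Delta[p]]$ is the sum of $\ff$ in degree zero and a
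contractible complex, so this simplicial vector space is projective.
Hence $F$ is exact. If $A$ is constant, then $A^{\Delta[q]}=A$.

Finally, $A\to A^{\Delta[q]}$ is a simplicial homotopy equivalence. So
the map from the constant object $G|A|$ to $FA$ is a quasi-isomorphism
in each simplicial degree, and $H_*FA\cong H_*G|A|\cong GH_*A$.
\end{proof}

\begin{defn}
Let $\mm$ be the category of pairs $X=(A,A')$ of objects of $\nm$
equipped with maps $b\colon A\to A'$ and $a\colon FA\to A'$. Morphisms
are pairs of maps that commute with $a$ and $b$.
\end{defn}

\begin{pro}
The category $\mm$ is a t-model category with componentwise weak
equivalences and fibrations. An object lies in $\dd_{\leq n}$ if and
only if the homotopy fiber of $b$ has no homology above degree $n$.
\end{pro}

\begin{proof}
Set $TA=A\oplus FA$, so that an object of $\mm$ is a map $TA\to A'$.
Limits and cotensors are formed componentwise. The colimit of a diagram
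$(A_i,A_i')$ has components $A=\colim A_i$ and
$TA\amalg_{\colim TA_i}\colim A_i'$. The tensor with a simplicial set
$K$ has components $A\otimes K$ and
$T(A\otimes K)\amalg_{TA\otimes K}(A'\otimes K)$. Since $T$ is exact,
finite colimits are componentwise.

Call $(A,A')\to(B,B')$ a cofibration if $A\to B$ and
$TB\amalg_{TA}A'\to B'$ are monomorphisms. By Lemma \ref{lem:F}, $T$
preserves monomorphisms and weak equivalences. Hence cofibrations are
componentwise monomorphisms, and a cofibration is a weak equivalence if
and only if the two maps just named are. The lifting axioms follow by
lifting first against $A\to B$ and then against
$TB\amalg_{TA}A'\to B'$. For either functorial factorization, first
factor $A\to B$ in $\nm$ through an object $A_1$, and then factor
$TA_1\amalg_{TA}A'\to B'$. The other model category axioms are
inherited from $\nm$.

The cotensor form of the simplicial axiom is a componentwise statement.
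Pushouts along cofibrations and pullbacks along fibrations are such
pushouts and pullbacks in each component. So $\mm$ is simplicial and
proper, and homotopy pushout and pullback squares are detected
componentwise. In particular, $\mm$ is stable.

For $V$ in $\nm$, let $V\to CV$ be the inclusion into the cone, formed
in the chain direction. Set $\lambda V=(V,CV\oplus FV)$, with $b$ and
$a$ the evident inclusions. The functor $\lambda$ preserves cofibrations
and weak equivalences. Its right adjoint $\phi$ takes $X$ to the mapping
fiber of $b$, again formed in the chain direction, and $\phi$ also
preserves weak equivalences. We have
\[
H_*\phi\lambda V\cong H_*V\oplus\Sigma^{-1}GH_*V,
\]
and the unit $V\to\phi\lambda V$ induces the inclusion of the first
summand. So the unit is a weak equivalence when $H_*V$ is bounded below.

Let $\dd_{\geq 0}$ consist of the objects isomorphic to some $\lambda V$
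with $H_jV=0$ for $j<0$. Let $\dd_{\leq 0}$ consist of those $X$ with
$H_j\phi X=0$ for $j>0$. These classes are closed under $\Sigma$ and
$\Sigma^{-1}$, respectively. By adjunction, all maps from $\dd_{\geq 0}$
to $\dd_{\leq -1}$ vanish. The functor $\phi$ takes
$\lambda\tau_{\geq 0}\phi X\to X$ to $\tau_{\geq 0}\phi X\to\phi X$, so
the cofiber of the first map lies in $\dd_{\leq -1}$. Thus we have a
t-structure.

Finally, factor a map functorially as an acyclic cofibration followed by
a fibration with fiber $U$. Since $\phi U$ is fibrant, the map from the
constant object $(\phi U)_0$ to $\phi U$ is a weak equivalence. Let $V$
be the usual subcomplex $\tau_{\geq n}(\phi U)_0$. Then $\lambda V$ lies
in $\dd_{\geq n}$, and the natural map $\lambda V\to U$ has homotopy
cofiber in $\dd_{\leq n-1}$. Apply Lemma \ref{lem:cone} to this map,
with $\Gamma$ chosen functorially. The result is a functorial
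factorization into an $n$-equivalence followed by a co-$n$-equivalence.
\end{proof}

\subsection{A proper class of maps}

From now on, fix a graded vector space $V$ such that $V_j$ is countably
infinite for $j\leq 0$ and zero for $j>0$. An \dfn{algebra} is a graded
vector space $S$ with a map $\mu\colon GS\to S$. A \dfn{marked algebra}
also has a map $v\colon V\to S$. We regard $\ff$ as concentrated in
degree zero.

Following \cite{Ad}, define a chain indexed by the ordinals by setting
$V^0=0$ and $V^{\gamma+1}=V\oplus GV^\gamma$ and by taking colimits at
limit ordinals. The transition maps are determined by the rule
$i_{\gamma+1,\delta+1}=1\oplus Gi_{\gamma,\delta}$. They are injective
by induction, because $G$ preserves injections. For a marked algebra
$S$, the rule
\[
v_{\gamma+1}=(v,\mu\circ Gv_\gamma)
\]
determines compatible maps $v_\gamma\colon V^\gamma\to S$. These are
natural for maps of marked algebras, and they are all zero if $v$ is
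zero.

\begin{lem}\label{lem:algebras}
For each ordinal $\alpha$, there are a marked algebra $S^\alpha$ and a
map of graded vector spaces $f^\alpha\colon S^\alpha\to\ff$ such that
$f^\alpha v_\gamma=0$ for $\gamma\leq\alpha$, while
$f^\alpha v_{\alpha+1}\neq 0$.
\end{lem}

\begin{proof}
We claim that for $\gamma\geq 1$, all the spaces $(V^\gamma)_j$ with
$j\leq 0$ have the same infinite cardinality $\kappa_\gamma$, and that
$\kappa_{\gamma+1}=2^{2^{\kappa_\gamma}}$. For $j\leq 0$, each factor in
the definition of $(GV^\gamma)_j$ has cardinality
$\rho=2^{2^{\kappa_\gamma}}$. Identifying the factors and using the
diagonal shows that $(GV^\gamma)_j$ has at least $\rho$ elements. It has
at most $\rho^{\aleph_0}=\rho$. At a limit ordinal the cardinality is
the supremum of the earlier ones. This proves the claim. In particular,
$V^\alpha\to V^{\alpha+1}$ is never surjective in degree zero.

Set $S^\alpha=V^{\alpha+1}$. Define its marking and algebra structure by
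choosing a retraction
\[
(v,\mu)\colon V\oplus GV^{\alpha+1}=V^{\alpha+2}\to V^{\alpha+1}
\]
of the transition map. By induction, $v_\gamma=i_{\gamma,\alpha+1}$ for
$\gamma\leq\alpha+1$. Take $f^\alpha$ to be any nonzero map that
vanishes on $V^\alpha$.
\end{proof}

\begin{thm}\label{thm:counter}
For the t-model category $\mm$ above, the category $\qq$ is not locally
small. Consequently, the homology isomorphisms are not the weak
equivalences of any model structure on $\p\mm$.
\end{thm}

\begin{proof}
Regard graded vector spaces as constant objects of $\nm$ with zero
differential. Consider the objects $X=(0,V)$ and $Y=(\ff,0)$ of $\mm$.
Note that $Y$ lies in $\dd_{\leq 0}$. Fix a cofibration $X\to\Gamma$
with $\Gamma$ contractible, and let $X'=\Gamma/X$.

A marked algebra $S$ gives an object $Z(S)=(S,S)$ with $b=1$ and
$a=\mu$, together with a map $X\to Z(S)$ defined by $v$. Let
$B(S)=Z(S)\amalg_X\Gamma$. The projection $q\colon B(S)\to X'$ has
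homotopy fiber $Z(S)$, which lies in $\bigcap_n\dd_{\leq n}$. So $cq$ is
a homology isomorphism. A map $f\colon S\to\ff$ of graded vector spaces
gives a map $Z(S)\to Y$ that vanishes on $X$. Extend it by zero on
$\Gamma$ to $\bar f\colon B(S)\to Y$, and set
\[
\theta(S,f)=c\bar f\circ(cq)^{-1}\in\qq(cX',cY).
\]
This element is additive in $f$. For a map $h\colon S'\to S$ of marked
algebras, we have $\theta(S',fh)=\theta(S,f)$.

We claim that if $\theta(S,f)=0$, then $fv_\gamma=0$ for all $\gamma$.
A map of $\pp$ becomes zero in $\pp/\kk$ only if it factors through
$\kk$ \cite[Lem.~2.1.26]{NeT}. So $c\bar f$ factors through an acyclic
object $W$. By (P4), $\bar f$ factors in $\dd$ through $U=\Rlim W$. If
$E$ lies in some $\dd_{\geq n}$, then $\dd(E,U)=\pp(cE,W)=0$ by Lemma
\ref{lem:acyclic}. Hence $U$ lies in $\bigcap_n\dd_{\leq n}$. Writing
$U=(A,A')$, this says that $b_*\colon H_*A\to H_*A'$ is an isomorphism.
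So $b_*^{-1}a_*\colon GH_*A\to H_*A$ makes $H_*A$ an algebra.

The functor on $\mm$ that records $H_*A$, $H_*A'$, $b_*$, and $a_*$
inverts weak equivalences, so it is defined on $\dd$. Therefore the
composite $Z(S)\to B(S)\to U$ induces a map of algebras
$h\colon S\to H_*A$, and $f$ factors through $h$. The map $X\to B(S)$
factors through $\Gamma$, so $b_*hv=0$ and hence $hv=0$. Thus $h$ is a
map of marked algebras when its target has the zero marking. It follows
that $hv_\gamma=0$ for all $\gamma$, which proves the claim.

Now let $\alpha<\beta$ be ordinals. Let $S$ be the product marked
algebra $S^\alpha\times S^\beta$, with projections $p_1$ and $p_2$, and
let $f=f^\alpha p_1-f^\beta p_2$. Lemma \ref{lem:algebras} gives
$fv_{\alpha+1}\neq 0$. By the claim,
\[
\theta(S^\alpha,f^\alpha)-\theta(S^\beta,f^\beta)=\theta(S,f)\neq 0.
\]
So $\qq(cX',cY)$ contains a distinct element for each ordinal. The
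second statement follows because the homotopy category of a model
category is locally small.
\end{proof}

\begin{rem}
Omitting the double duals from the definition of $G$ gives a t-model
category that separates our two criteria. In that case $F$ preserves
$\omega_1$-filtered colimits. Such colimits in $\mm$ are then
componentwise, preserve weak equivalences, and commute with $\phi$. So
Proposition \ref{pro:solution}(1) applies with $\kappa=\omega_1$, and
the model structure of Theorem \ref{thm:right} exists.

On the other hand, the objects $\lambda\Sigma^{-j}\ff$ for $j\geq 0$ lie
in $\dd_{\leq 0}$, and their coproduct is $\lambda V'$ with
$V'=\bigoplus_{j\geq 0}\Sigma^{-j}\ff$. Since $\phi$ is t-exact and
$GV'$ is nonzero in every degree, $\lambda V'$ has homology in every
degree. By Corollary \ref{cor:right} there are no approximations, so the
model structure of Theorem \ref{thm:left} does not exist.
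\end{rem}

\begin{rem}
Under Vop\v{e}nka's principle, every t-structure on a combinatorial
stable model category is generated by a set \cite{CGR}. Corollary
\ref{cor:right} then applies to all combinatorial t-model categories. We
do not know whether this conclusion holds without a large cardinal
axiom. We also do not know whether, when the solution set condition
fails, the homology isomorphisms can be the weak equivalences of a model
structure in which both the cofibrations and the fibrations are changed.
\end{rem}

\end{document}
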